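\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\hat}{\widehat}

\allowdisplaybreaks

\title{A Salem--Zygmund theorem\\ for self-affine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine which self-affine sets in $\R^d$ carry a Rajchman measure, assuming only that the defining maps are invertible. Apart from sets lying in a hyperplane, the only obstruction is that the set splits into at most $d$ pieces, each of which has a null image under a projection of Pisot type. For self-similar sets in every dimension, and for homogeneous self-affine sets, this also identifies the sets of uniqueness. In general the two problems have different answers: we exhibit a planar carpet which is a set of multiplicity and carries no Rajchman measure. The relevant projections come from lifting the system to a graph directed system whose linear parts are powers of one matrix.
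\end{abstract}

\section{Introduction} \label{intro}

\subsection{Sets of uniqueness and Pisot numbers}

Deciding whether a given set is a set of uniqueness is one of the oldest problems in harmonic analysis, and for sets with a recursive structure the answer tends to be arithmetic. The model result is the Salem--Zygmund theorem \cite{SZ}: the Cantor set generated by $x\mapsto\lambda x$ and $x\mapsto \lambda x+1-\lambda$, with $0<\lambda<1/2$, is a set of uniqueness exactly when $1/\lambda$ is a Pisot number. Varj\'u and Yu \cite{VY}, following work of Li and Sahlsten \cite{LS1} and Br\'emont \cite{Br}, extended this to self-similar subsets of the line. In higher dimensions Li and Sahlsten \cite{LS2} proved that self-affine sets with strongly irreducible and proximal linear parts are sets of multiplicity, unless they are singletons. In \cite[Section 1.3]{LS2} they asked for the analogue of the Salem--Zygmund theorem when these assumptions fail. The closest subsequent work concerns measures. Rapaport \cite{Ra} characterised the self-similar systems on $\R^d$ which generate a self-similar measure without Fourier decay, and Feng and Yi \cite{FY} characterised the homogeneous self-affine measures without Fourier decay; see also \cite{So}. The question for sets is a different one, since all measures and distributions on the attractor have to be considered.

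In this paper we answer the version of the question concerning measures for every self-affine set, and the version concerning distributions for a class which includes all self-similar and all homogeneous systems. Our starting point is an idea of Fraser, Jordan and Jurga \cite{FJJ}. For planar systems of diagonal and anti-diagonal matrices, they double the alphabet in order to record whether the axes have been exchanged. The two coordinate projections, neither of which need be self-similar, then form a single graph directed self-similar system. They use this to compute the dimension of K\"aenm\"aki measures. We show that lifts of this kind account for every obstruction to carrying a Rajchman measure. We also find that several lifted systems, running at different speeds, can produce an obstruction together when none of them does so alone.

Write $e(t)=e^{2\pi i t}$ and, for a finite measure $\mu$ on $\R^d$,
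\[
\hat\mu(\xi)=\int e(\ip{\xi}{x})\,d\mu(x),\qquad \rho(\mu)=\limsup_{|\xi|\to\infty}|\hat\mu(\xi)|.
\]
A \emph{Rajchman measure} is a probability measure with $\rho(\mu)=0$. A compact set is a \emph{set of multiplicity} if it supports a non-zero distribution whose Fourier transform tends to zero at infinity, and a \emph{set of uniqueness} otherwise. On the line this is equivalent to the classical definition through trigonometric series, see \cite{KL}. A set of uniqueness carries no Rajchman measure. The converse is false for general compact sets, as Piatetski-Shapiro \cite{PS} discovered.

\subsection{Our class of self-affine sets}

Let $\I$ be a finite alphabet containing the symbol $1$, and let $S_i(x)=A_ix+t_i$, $i\in\I$, be invertible affine contractions of $\R^d$ with attractor $F$. Put
\[
\beta=\max_i\|A_i\|<1,\qquad \gamma=\max_i\|A_i^{-1}\|>1.
\]
We place the origin so that $t_1=0$. No separation condition is imposed. A compact subset of a hyperplane is a set of uniqueness, since the Fourier transform of a distribution supported on it is a polynomial in the normal variable. We therefore assume throughout that \emph{$F$ is not contained in a hyperplane}.

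For a finite word $w=w_1\cdots w_n$ write $|w|=n$ and $S_w=S_{w_1}\circ\cdots\circ S_{w_n}$. Let $\sigma$ be the shift on $\Sigma=\I^{\mathbb N}$, let $\omega|_n$ be the prefix of $\omega\in\Sigma$ of length $n$, and let $\Pi:\Sigma\to F$ be the coding map $\Pi\omega=\lim_nS_{\omega|_n}(0)$. Every probability measure on $F$ is the image under $\Pi$ of one on $\Sigma$.

Let $G$ be the group generated by the maps $S_i$. For $g\in G$ let $B_g$ be the transpose of the linear part of $g$, so that $B_{gg'}=B_{g'}B_g$, and let $\Gamma=\{B_g:g\in G\}$. We abbreviate $B_{S_w}$ to $B_w$. The orthogonal projection onto a subspace $W$ is denoted by $P_W$.

\subsection{Lifts and Pisot projections}

A \emph{lift} of the system consists of a finite set $Q$ with permutations $q\mapsto qi$ ($i\in\I$) generating a transitive group, a linear map $\Theta$ of a non-zero space $E^u$ with all eigenvalues of modulus greater than one, and surjective affine maps $\pi_q:\R^d\to E^u$ such that
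\begin{equation}\label{lift}
\pi_q\circ S_i=\Theta^{-k(q,i)}\pi_{qi}+b(q,i)
\end{equation}
for some $k(q,i)\in\Z$ and $b(q,i)\in E^u$. Thus the sets $\pi_q(F)$ form a graph directed system. Since $Q$ is finite, any state can be reached from any other by a word. Iterating \eqref{lift} gives the same identity for words $w$, where $k(q,w)$ is the sum of the exponents along the path and
\begin{equation}\label{bword}
b(q,w)=\sum_{j<|w|}\Theta^{-k(q,w|_j)}\,b(qw|_j,w_{j+1}).
\end{equation}
Comparing linear parts shows that $\|\Theta^{-k(q,w)}\|=O(\beta^{|w|})$. Hence there is $L$ such that $k(q,w)\geq1$ whenever $|w|\geq L$. Put $k_*=L\max|k(q,i)|$. Then $k(q,w)\geq-k_*$ for all $q$ and $w$, and for each $\omega\in\Sigma$ the sequence $k(q,\omega|_s)$ tends to infinity and takes each value at most $L$ times.

Let $M$ be a non-singular $r\times r$ integer matrix with no eigenvalue of modulus one. Let $\R^r=E^u\oplus E^s$ be its splitting into expanding and contracting subspaces, and let $P^u$ be the projection onto $E^u$ along $E^s$. A lift is a \emph{Pisot lift} if, for such a matrix,
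\[
\Theta=M|_{E^u}\qquad\text{and}\qquad b(q,i)\in P^u(\Z^r)\quad\text{for all }q,i.
\]
A \emph{Pisot projection} is a surjective affine map with the same fibres as some map $\pi_q$ in a Pisot lift. When $\dim E^u=1$ the number $|\Theta|$ is a Pisot number. For example, the irreducible system
\[
S_1(x,y)=(x/3,\,y/9),\qquad S_2(x,y)=((y+2)/3,\,(x+2)/3)
\]
has a Pisot lift with $M=3$, $\pi_1=3x$ and $\pi_2=3y$, in which the second letter exchanges the two states. This is the doubled system of \cite{FJJ}.

\subsection{Description of the relevant projections} \label{describe}

We now single out at most $d$ Pisot projections which will turn out to be sufficient. Call a non-zero subspace $W\subseteq\R^d$ \emph{cyclic} if there is a finite index subgroup $H\leq\Gamma$ which preserves $W$, and each $h\in H$ agrees on $W$ with a power $B_1^{a(h)}$. Since $B_1$ is a contraction, $a(h)$ is unique, and $a:H\to\Z$ is a homomorphism. The \emph{clock} of $W$ is the function $\Gamma\to\mathbb Q$ given by $h\mapsto a(h^n)/n$, where $n\geq1$ is chosen with $h^n\in H$. It does not depend on $n$ or $H$.

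\begin{lma}\label{clocks}
There are at most $d$ clocks. For each clock there is a cyclic subspace containing all cyclic subspaces with that clock, and these maximal cyclic subspaces are permuted by $\Gamma$.
\end{lma}

\begin{proof}
Finitely many cyclic subspaces can be given a common subgroup $H$. So the sum of two cyclic subspaces with the same clock is cyclic with that clock, which gives the maximal subspaces. If $W$ is cyclic and $h\in\Gamma$, then $hHh^{-1}$ acts on $hW$ as a cyclic group and contains a power of $B_1$, which acts with infinite order. Passing to a finite index subgroup shows that $hW$ is cyclic.

It remains to show that cyclic subspaces $W_1,\dots,W_s$ with distinct clocks are linearly independent. Suppose that the first $s-1$ are, and that $Y=W_s\cap\bigoplus_{j<s}W_j\neq\{0\}$. Then $Y$ has a non-zero component $Y_j$ in some $W_j$ with $j<s$. Choose $k\geq1$ with $B_1^k\in H$. For $h\in H$, the element $h^kB_1^{-ka_s(h)}$ is the identity on $Y$ and therefore on $Y_j$, where it acts as $B_1^{k(a_j(h)-a_s(h))}$. So $a_j=a_s$ on $H$ and the two clocks coincide, a contradiction.
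\end{proof}

Each cyclic subspace $W$ gives a lift. Take $H$ to be the group of all elements of $\Gamma$ which preserve $W$ and agree there with a power of $B_1$. Let $a(H)=k_1\Z$ with $k_1\geq1$, let $C=B_1^{-k_1}|_W$, and let $\Theta:W\to W$ be the adjoint of $C$. Put $Q=\Gamma/H$, $qi=B_iq$ and $o=H$. Choose words $w_q$ with $B_{w_q}\in q$, taking $w_o$ to be empty. Then there are integers $k(q,i)$ such that
\begin{equation}\label{dual}
B_iB_{w_q}|_W=B_{w_{qi}}C^{-k(q,i)}.
\end{equation}
Let $G_W=\{g\in G:B_g|_W=\mathrm{id}\}$. With $k=k(q,i)$, the element $g=S_{w_q}S_iS_{w_{qi}}^{-1}S_1^{-k_1k}$ lies in $G_W$, so $P_W\circ g=P_W+P_Wg(0)$. Since also $P_WS_1^{k_1k}=\Theta^{-k}P_W$, the identity \eqref{lift} holds with
\begin{equation}\label{canonical}
\pi_q=P_W\circ S_{w_q},\qquad b(q,i)=P_Wg(0).
\end{equation}
By \eqref{bword}, the set $P_W(F)$ lies in the span of the vectors $\Theta^nb(q,i)$, $n\in\Z$. These vectors therefore span $W$.

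Write $\|t\|_\Z$ for the distance from $t$ to the nearest integer, and define
\[
\Lambda_W=\Big\{\eta\in W:\ \sum_{n\geq0}\|\ip{C^n\eta}{g(0)}\|_\Z^2<\infty\ \text{ for all }g\in G_W\Big\}.
\]

\begin{lma}\label{equivariant}
For every $h\in\Gamma$ we have $h\Lambda_W=\Lambda_{hW}$.
\end{lma}

\begin{proof}
Let $h=B_f$. The map $g'\mapsto g=fg'f^{-1}$ is a bijection from $G_{hW}$ to $G_W$. Evaluating $gf=fg'$ at the origin gives
\begin{equation}\label{conj}
\ip{h\zeta}{g'(0)}=\ip{\zeta}{g(0)}\qquad(\zeta\in W).
\end{equation}
Let $D\in\Gamma$ preserve $W$, with all eigenvalues of $D|_W$ of modulus greater than one. Consider the definition of $\Lambda_W$ with $D$ in place of $C$. By \eqref{conj} applied to $D,D^2,\dots$, the resulting set is unchanged when $D$ is replaced by a positive power. As $D|_W$ and $C$ have a common positive power, this set is $\Lambda_W$. Now use $D$ for $W$ and $hDh^{-1}$ for $hW$, and apply \eqref{conj}.
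\end{proof}

Let $W_1,\dots,W_s$ be the maximal cyclic subspaces, where $0\leq s\leq d$, and put
\[
V_j=\operatorname{span}\Lambda_{W_j},\qquad Z=\{0\}\cup V_1\cup\dots\cup V_s.
\]
The subspaces $V_j$ are permuted by $\Gamma$. Note that they depend only on $G$ and $S_1$, so they do not change if we add some of the maps $S_w$ to the system.

\begin{prop}\label{pisot}
If $V_j\neq\{0\}$, then there is a Pisot lift whose maps have the same fibres as the projections $P_{hV_j}$, $h\in\Gamma$. In particular $P_{V_j}$ is a Pisot projection.
\end{prop}

\begin{proof}
We use Pisot's theorem \cite{Pi}: if $x(n)$ is a real linear recurrence sequence with $\sum_{n\geq0}\|x(n)\|_\Z^2<\infty$, then the nearest integers $z(n)$ satisfy a linear recurrence for large $n$. We recall the argument. Applying the recurrence of $x$, of order $t$, to the columns of the Hankel determinant $\det(z(i+l))_{0\leq i,l\leq n}$ makes the norm of column $l\geq t$ at most $\epsilon_l$, where $\epsilon_l\to0$ independently of $n$. The first $t$ columns grow at most exponentially with $n$. By Hadamard's inequality these integer determinants vanish for large $n$, and Kronecker's criterion \cite[Chapter I]{Sa} gives the recurrence.

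Write $W=W_j$ and $V=V_j$, and use the lift \eqref{canonical}. Choose $\eta_1,\dots,\eta_t\in\Lambda_W$ spanning $V$. For $y\in W$ let $\Psi y$ be the two-sided sequence
\[
(\Psi y)(n)=(\ip{C^n\eta_1}{y},\dots,\ip{C^n\eta_t}{y})\in\R^t .
\]
Then $\Psi\Theta=M\Psi$, where $M$ is the shift on sequences. Since $CV=V$, we have $\ker\Psi=W\cap V^\perp$. By Pisot's theorem, for each $(q,i)$ there is a two-sided linear recurrence sequence $z_{q,i}$ which lies in $\Z^t$ for large $n$ and satisfies $z_{q,i}(n)-(\Psi b(q,i))(n)\to0$ as $n\to\infty$.

Let $E$, $E^u$ and $E^s$ be the spans of all shifts of the sequences $z_{q,i}$, $\Psi b(q,i)$ and $z_{q,i}-\Psi b(q,i)$ respectively. These spaces are finite dimensional, and $E^u=\Psi(W)\neq\{0\}$. The eigenvalues of $M$ have modulus greater than one on $E^u$ and less than one on $E^s$. The two projections of $E^u\oplus E^s$ are polynomials in $M$, so they preserve $E$. It follows that $E=E^u\oplus E^s$ and $P^uz_{q,i}=\Psi b(q,i)$.

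The sequences in $E$ which lie in $\Z^t$ for all $n\geq0$ form a discrete subgroup, which $M$ maps into itself. It contains $M^nz_{q,i}$ for all large $n$, so it is a lattice in $E$. In a basis of this lattice $M$ is an integer matrix and the $z_{q,i}$ are rational. Multiplying $\Psi$ by a common denominator makes $(\Psi\pi_q)_{q\in Q}$ a Pisot lift. Finally, $\Psi\pi_q$ has the same fibres as the orthogonal projection onto $B_{w_q}V$.
\end{proof}

\section{Results}

Null sets and absolute continuity always refer to Lebesgue measure on the range of the projection in question.

\begin{thm}\label{main}
Let $F\subset\R^d$ be a self-affine set which is not contained in a hyperplane. The following are equivalent.
\begin{itemize}
\item[(a)] $F$ carries a Rajchman measure.
\item[(b)] $F$ cannot be covered by finitely many sets $\pi^{-1}(N)$, where $\pi$ is a Pisot projection and $N$ is a null set.
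\item[(c)] There is a shift invariant probability measure $m$ on $\Sigma$ such that $\pi\Pi m$ is absolutely continuous for every Pisot projection $\pi$.
\end{itemize}
Moreover, in (b) it is enough to consider the at most $d$ projections $P_{V_j}$ with $V_j\neq\{0\}$.
\end{thm}

When a single projection is responsible for the obstruction, distributions are excluded as well.

\begin{thm}\label{unique}
If $\pi(F)$ is null for some Pisot projection $\pi$, then $F$ is a set of uniqueness.
\end{thm}

Together these give an exact analogue of the Salem--Zygmund theorem for systems with at most one clock.

\begin{cor}\label{oneclock}
Suppose that the system has at most one clock. This holds if the maps $S_i$ are similarities, if the matrices $A_i$ are all equal, or if they are strongly irreducible. Then the following are equivalent: $F$ is a set of uniqueness; $F$ carries no Rajchman measure; $\pi(F)$ is null for some Pisot projection $\pi$.
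\end{cor}

\begin{proof}
For similarities every clock equals $h\mapsto\log\|h\|/\log\|B_1\|$. For equal matrices every clock equals $B_1^a\mapsto a$. A cyclic subspace has a finite orbit, so in the strongly irreducible case it can only be $\R^d$. If $F$ carries no Rajchman measure and $s\leq1$, then Theorem \ref{main} shows that $V_1\neq\{0\}$ and that $P_{V_1}(F)$ is null. Theorem \ref{unique} closes the cycle of implications.
\end{proof}

For the sets studied in \cite{FJJ} the criterion involves only the two coordinates.

\begin{cor}\label{boxlike}
Let $d=2$ and suppose that each $A_i$ is diagonal or anti-diagonal, that at least one is anti-diagonal, and that one equals $\mathrm{diag}(a,b)$ with $|a|\neq|b|$. Then $F$ fails to carry a Rajchman measure if and only if the coordinate maps are Pisot projections and
\[
F\subseteq(N\times\R)\cup(\R\times N)
\]
for some null set $N\subset\R$. In particular, $F$ carries a Rajchman measure unless $|a|$ and $|b|$ are rational powers of one Pisot number.
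\end{cor}

\begin{proof}
The group $\Gamma$ contains $\mathrm{diag}(a,b)$ and $\mathrm{diag}(b,a)$, which generate a copy of $\Z^2$. So $\R^2$ is not cyclic, and the only lines with a finite orbit are the axes. If one coordinate map belongs to a Pisot lift, then so does the other, by applying an anti-diagonal letter in \eqref{lift}. The criterion now follows from Theorem \ref{main}. For the last statement, apply \eqref{lift} to a power of the diagonal letter which fixes every state.
\end{proof}

With two clocks the conclusion of Corollary \ref{oneclock} can fail, and Piatetski-Shapiro's phenomenon occurs for a carpet with seven maps.

\begin{thm}\label{example}
Let $F\subset[0,1]^2$ be the attractor of the maps
\begin{gather*}
S_c(x,y)=\Big(\frac{x+c}5,\frac y2\Big)\quad(c=0,1,2,3,4),\\
S_5(x,y)=\Big(\frac x5,\frac{y+2}4\Big),\qquad S_6(x,y)=\Big(\frac{x+4}5,\frac{y+3}4\Big).
\end{gather*}
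Then $F$ is a set of multiplicity, but it carries no Rajchman measure.
\end{thm}

One case of the problem for distributions is left open. Suppose that every Pisot projection of $F$ has positive measure, but that condition (b) fails, which requires at least two clocks. Theorem \ref{example} shows that $F$ can then be a set of multiplicity. We do not know whether it always is.

\section{Proof of Theorems \ref{main} and \ref{unique}}

The necessity of our conditions comes from viewing a Pisot lift on the torus $\R^r/\Z^r$, as in the work of Salem and Zygmund \cite{SZ} and Br\'emont \cite{Br}. For sufficiency, we cut an invariant measure into long independent blocks. The resulting self-affine measure has small Fourier coefficients along $Z$, and we show that this controls all of its Fourier coefficients at infinity. A limiting procedure then produces a Rajchman measure.

\subsection{Some preliminary estimates}

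Fix a Pisot lift. For $l\in\Z^r\setminus\{0\}$, the linear functional $y\mapsto\ip{l}{M^ny}$ on $E^u$ tends to infinity with $n$. Otherwise $l$ would be orthogonal to $E^u$, and the non-zero integer vectors $(M^T)^nl$ would tend to zero. Consequently, if $\pi_q\nu$ is a Rajchman measure on $E^u$, then the images $M^n\pi_q\nu$ converge to Haar measure on $\R^r/\Z^r$.

\begin{lma}\label{torus}
There is a closed ball $Y\subseteq E^s$ with the following property. Let $q\in Q$, $\omega\in\Sigma$ and $s\geq0$, and let $n$ be an integer with $n\geq k(q,\omega|_j)$ for all $j<s$. Then
\[
M^n\pi_q\Pi\omega\ \in\ M^{n-k(q,\omega|_s)}\pi_{q\omega|_s}\Pi\sigma^s\omega+Y+\Z^r.
\]
\end{lma}

\begin{proof}
By \eqref{bword} we have $M^nb(q,\omega|_s)=P^uz$, where $z=\sum_{j<s}M^{n-k(q,\omega|_j)}z_j$ and the $z_j$ come from a fixed finite subset of $\Z^r$. The exponents are non-negative and each occurs at most $L$ times. Hence $z\in\Z^r$ and $z-P^uz$ is uniformly bounded.
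\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Suppose that $\pi_q(F)$ is null. It contains an affine copy of each $\pi_{q'}(F)$, so all of these sets are null. Given $n\geq0$ and $\omega$, apply Lemma \ref{torus} with the least $s$ such that $k(q,\omega|_s)>n$. This gives $M^n\pi_q(F)\subseteq X+\Z^r$, where
\[
X=\bigcup_{q'\in Q}\ \bigcup_{j=1}^{k_*}\big(M^{-j}\pi_{q'}(F)+Y\big)
\]
is a compact null subset of $\R^r$. Choose a smooth function $\varphi(y)=\sum_lc_le(\ip ly)$ on the torus, with $c_0=1$, which vanishes near the image of $X$. Let $T$ be a distribution supported on $F$ with $\hat T\to0$ at infinity. Then $\varphi(M^n\pi_q(\cdot))\,T=0$, and so
\[
\hat T(\xi)+\sum_{l\neq0}c_l\,u_{l,n}\,\hat T(\xi+\xi_{l,n})=0,
\]
where $|u_{l,n}|=1$ and $|\xi_{l,n}|\to\infty$ as $n\to\infty$ for each $l\neq 0$. By dominated convergence $\hat T(\xi)=0$.
\end{proof}

\begin{lma}\label{average}
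Let $\nu=\Pi\tilde\nu$ be a probability measure on $F$, and let $m$ be a weak* limit point of $\frac1N\sum_{s<N}\sigma^s\tilde\nu$. If all the measures $\pi_q\nu$ of a Pisot lift are Rajchman, then all the measures $\pi_q\Pi m$ are absolutely continuous.
\end{lma}

\begin{proof}
Let $D\subset E^u$ be an open ball, and let $D^*$ be the image of $M^{k_*}\overline D+Y$ in the torus. Its Haar measure is at most a constant times $\mathrm{vol}(D)$. Lemma \ref{torus}, with $n=k(q,\omega|_s)+k_*$, shows that $\pi_{q\omega|_s}\Pi\sigma^s\omega\in D$ implies $M^n\pi_q\Pi\omega\in D^*$. Each $n$ arises from at most $L$ values of $s$, and $q\mapsto q\omega|_s$ is a permutation of $Q$. Therefore
\[
\sum_{q\in Q}\frac1N\sum_{s<N}\tilde\nu\{\omega:\pi_q\Pi\sigma^s\omega\in D\}\ \leq\ \frac LN\sum_{q\in Q}\ \sum_{n=0}^{k_*(N+1)}(M^n\pi_q\nu)(D^*).
\]
Since $D$ is open and $D^*$ is closed, letting $N\to\infty$ gives $\pi_q\Pi m(D)\leq c\,\mathrm{vol}(D)$, with $c$ independent of $D$.
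\end{proof}

The next lemma is a simple case of the duality for marginal problems, see \cite{Ke}.

\begin{lma}\label{duality}
Let $\pi^1,\dots,\pi^t$ be surjective affine maps on $\R^d$. Either there is a probability measure $\nu$ on $F$ with every $\pi^j\nu$ absolutely continuous, or there are null sets $N_j$ with $F\subseteq\bigcup_j(\pi^j)^{-1}(N_j)$.
\end{lma}

\begin{proof}
Suppose that there is no such $\nu$. Let $\lambda_j$ be Lebesgue measure restricted to $\pi^j(F)$, and fix $n$. The set of tuples $(\pi^j\nu)_j$, with $\nu$ a probability measure on $F$, is convex and weak* compact. So is the set of tuples $(\tau_j)_j$ with $0\leq\tau_j\leq2^n\lambda_j$, and the two sets are disjoint. By the Hahn--Banach theorem there are continuous functions $\varphi_{j,n}$ on $\pi^j(F)$ with
\[
\sum_j\varphi_{j,n}\circ\pi^j\geq1\ \text{ on }F,\qquad 2^n\sum_j\int\varphi_{j,n}^+\,d\lambda_j<1 .
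\]
Take $N_j$ to be the set where $\sum_n\varphi_{j,n}^+=\infty$.
\end{proof}

We also need a classical averaging argument (compare \cite{KL}), which is easy to apply here because $F$ contains small affine copies of itself everywhere.

\begin{lma}\label{iterate}
If $F$ carries probability measures $\nu$ with $\rho(\nu)$ arbitrarily small, then it carries a Rajchman measure.
\end{lma}

\begin{proof}
Let $\mu=\Pi\tilde\mu$ be a probability measure on $F$, let $\epsilon>0$, and choose $\nu$ with $\rho(\nu)<\epsilon$. The measures $\mu_n=\sum_{|w|=n}\tilde\mu([w])\,S_w\nu$ satisfy $\rho(\mu_n)<\epsilon$, and $\hat\mu_n\to\hat\mu$ locally uniformly. Choose $R_0$ such that $|\hat\mu(\xi)|<\rho(\mu)+\epsilon$ for $|\xi|>R_0$. Then choose $n_j$ and $R_j>R_{j-1}$ inductively so that
\[
|\hat\mu_{n_j}(\xi)-\hat\mu(\xi)|<\epsilon\ \text{ for }|\xi|\leq R_{j-1},\qquad|\hat\mu_{n_j}(\xi)|<\epsilon\ \text{ for }|\xi|>R_j.
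\]
For each $\xi$ we have $|\hat\mu_{n_j}(\xi)-\hat\mu(\xi)|<\rho(\mu)+2\epsilon$ for all but at most one $j$. So the average $\mu'$ of the first $\lceil2/\epsilon\rceil$ of these measures satisfies
\[
\rho(\mu')<\epsilon,\qquad\|\hat{\mu'}-\hat\mu\|_\infty\leq\rho(\mu)+3\epsilon.
\]
Repeating this with $\epsilon=2^{-1},2^{-2},\dots$ gives probability measures on $F$ whose Fourier transforms converge uniformly. Their weak* limit is Rajchman.
\end{proof}

\subsection{Locating the large Fourier coefficients}

In this subsection $\mu=\sum_ip_iS_i\mu$ is a self-affine measure with all $p_i>0$, and $p_w=p_{w_1}\cdots p_{w_{|w|}}$. For each $k$,
\begin{equation}\label{recursion}
\hat\mu(\xi)=\sum_{|w|=k}p_w\,e(\ip{\xi}{S_w(0)})\,\hat\mu(B_w\xi).
\end{equation}
For $g\in G$ put $\Delta_g(\xi)=e(\ip{\xi}{g(0)})\hat\mu(B_g\xi)-\hat\mu(\xi)$. Computing the variance of the terms in \eqref{recursion} gives
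\begin{equation}\label{variance}
\sum_{|w|=k}p_w|\Delta_{S_w}(\xi)|^2=\sum_{|w|=k}p_w|\hat\mu(B_w\xi)|^2-|\hat\mu(\xi)|^2 .
\end{equation}
Let $\rho_Z(\mu)$ be the upper limit of $|\hat\mu(\xi)|$ as $\xi\to\infty$ in $Z$, with $\rho_Z(\mu)=0$ if $Z=\{0\}$.

\begin{prop}\label{locate}
We have $\rho(\mu)\leq2\rho_Z(\mu)$.
\end{prop}

In \cite{LS1,LS2,Ra} estimates of this kind are obtained from renewal theorems. We use a maximum principle instead, in the spirit of the proof of the lattice renewal theorem in \cite{EFP}. Assume from now on that $\delta=\rho(\mu)>0$. The first step is to show that nearly extremal frequencies form well separated clusters.

\begin{lma}\label{gap}
There are $0<\epsilon\leq\delta/2$ and $R>0$ such that no two points of
\[
\mathcal E=\{\xi:|\xi|\geq R,\ |\hat\mu(\xi)|\geq\delta-\epsilon\}
\]
are at a distance lying in $[1,\gamma]$.
\end{lma}

\begin{proof}
Otherwise there are $\xi_n\to\infty$ and $\eta_n\to\eta\neq0$ such that $|\hat\mu(\xi_n)|$ and $|\hat\mu(\xi_n+\eta_n)|$ both tend to $\delta$. By \eqref{variance}, $\Delta_{S_w}(\xi_n)\to0$ for every word $w$. Since $\hat\mu$ is Lipschitz, \eqref{recursion} gives, for fixed $k$ and $n\to\infty$,
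\[
\hat\mu(\xi_n+\eta_n)=\hat\mu(\xi_n)\sum_{|w|=k}p_w\,e(\ip{\eta}{S_w(0)})+o(1)+O(\beta^k).
\]
The sum is $\hat\mu(\eta)+O(\beta^k)$, so $|\hat\mu(\eta)|=1$. Thus $\ip\eta x$ is constant modulo one on $F$, and hence constant on $S_w(F)$ for a long word $w$. This places $F$ in a hyperplane, a contradiction.
\end{proof}

We enlarge $R$ so that $R\geq2/(1-\beta)$ and $|\hat\mu(\xi)|\leq\delta+\epsilon/4$ whenever $|\xi|\geq R$.

\begin{lma}\label{growth}
There is $N$ such that for every $n$ there is $\lambda_n\in\R^d$ with the following properties. We have $|\lambda_n|\geq\beta^{-n}$ and $|\hat\mu(\lambda_n)|\geq\delta/2$. For each $l\leq n$, any subset of $\{B_w^{-1}\lambda_n:|w|\leq l\}$ whose points are more than $2\gamma^l$ apart has at most $N(l+1)$ elements.
\end{lma}

\begin{proof}
Take a very large $\xi$ with $|\hat\mu(\xi)|\geq\delta-\epsilon/4$. Choose letters independently with probabilities $p_i$, and stop the walk $B_{\omega|_s}\xi$ when it first leaves $\mathcal E$ or has norm less than $\gamma R$. The final point has norm at least $R$. If $P$ is the probability that it lies outside $\mathcal E$, then \eqref{recursion} gives
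\[
\delta-\epsilon/4\leq P(\delta-\epsilon)+(1-P)(\delta+\epsilon/4),
\]
and so $P\leq2/5$. Cover the ball of radius $\gamma R$ by finitely many sets of diameter less than one. For one of them, the set $\mathcal W$ of stopped words whose final point lies in both this set and $\mathcal E$ satisfies $\sum_{v\in\mathcal W}p_v\geq c$. Here $c>0$ does not depend on $\xi$.

For a word $z$ put $\U(z)=\{u:uz\in\mathcal W\}$ and $\phi(z)=\sum_{u\in\U(z)}p_u$. We claim that
\begin{equation}\label{cluster}
|B_u\xi-B_{u'}\xi|<1\qquad\text{for }u,u'\in\U(z).
\end{equation}
This is clear when $z$ is empty. If $z=iz'$, then $ui,u'i\in\U(z')$, so by induction the distance is less than $\gamma$. Both points lie in $\mathcal E$, so Lemma \ref{gap} gives \eqref{cluster}.

Since $(1-\beta)R>1$, it follows that no element of $\U(z)$ is a proper prefix of another. Hence $\phi(z)\leq1$. Moreover, $\phi(z)=\sum_ip_i\phi(iz)$ whenever $z\notin\mathcal W$. This holds for all $z$ up to any prescribed length, provided $\xi$ is large enough. In this range $\phi_k=\max_{|z|=k}\phi(z)$ is non-decreasing in $k$ and lies in $[c,1]$. So, for $\xi$ large enough, there is $k\geq n$ in this range with $\phi_{k+n}\leq\phi_k+\theta$, where $\theta=c(\min_ip_i)^n/2$. Choose $z$ of length $k$ with $\phi(z)=\phi_k$. For $|w|\leq n$,
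\[
\phi_k\leq p_w\phi(wz)+(1-p_w)(\phi_k+\theta),
\]
and therefore $\phi(wz)\geq c/2$.

Put $\lambda_n=B_{u_0}\xi$ for some $u_0\in\U(z)$. Then $\lambda_n\in\mathcal E$ and $|\lambda_n|\geq\beta^{-n}R$. If $|w|\leq l$ and $u\in\U(wz)$, then $uw\in\U(z)$, and \eqref{cluster} gives
\[
|B_u\xi-B_w^{-1}\lambda_n|<\gamma^l,\qquad|\lambda_n|/2\leq|B_u\xi|\leq2\gamma^l|\lambda_n|.
\]
By the first inequality, points $B_w^{-1}\lambda_n$ which are more than $2\gamma^l$ apart have disjoint sets $\U(wz)$. An infinite word has at most $1+\log(4\gamma^l)/\log(1/\beta)$ prefixes $u$ satisfying the second inequality, so this number bounds the total weight of these sets. Each has weight at least $c/2$, and the lemma follows.
\end{proof}

The next step turns this linear growth into a lift. We use the Skolem--Mahler--Lech theorem \cite{Le}: the zero set of a real linear recurrence sequence is the union of a finite set and finitely many infinite arithmetic progressions.

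\begin{lma}\label{near}
A subsequence of $(\lambda_n)$ stays at a bounded distance from a cyclic subspace.
\end{lma}

\begin{proof}
Let $W_0$ be a subspace of least dimension which is at a bounded distance from some subsequence, and pass to this subsequence. Then $W_0\neq\{0\}$. By minimality, $|T\lambda_n|\to\infty$ for every linear map $T$ which does not vanish on $W_0$. Let $\Gamma$ act by composition on the space $U$ of linear maps $W_0\to\R^d$, equipped with the operator norm, and let $\iota\in U$ be the inclusion. Lemma \ref{growth} gives
\begin{equation}\label{linear}
\#\{B_w^{-1}\iota:|w|\leq l\}\leq N(l+1)\qquad\text{for all }l.
\end{equation}

Let $\mathcal S$ be the monoid generated by the matrices $B_i^{-1}$, and let $\mathcal O=\mathcal S\iota$. Finite unions of subspaces are algebraic sets, so they satisfy the descending chain condition. Let $X$ be the smallest such union containing $\mathcal O$. By minimality $B_i^{-1}X\subseteq X$, and the chain condition gives equality. Thus $\Gamma$ permutes the maximal subspaces of $X$. Let $Y$ be one which contains $\iota$, let $H_0\leq\Gamma$ be its stabiliser, and choose $k\geq1$ with $D=B_1^{-k}\in H_0$.

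By \eqref{linear}, the set $\mathcal O$ meets at most $Nk$ orbits of $D$. Since $D$ expands norms and $\mathcal O$ is bounded away from zero, $\mathcal O\cap Y$ is a finite union of rays $\{D^nx_j:n\geq0\}$. Call a ray \emph{thick} if it is not contained in a finite union of proper subspaces of $Y$. By minimality of $X$ some ray is thick, say that of $x_1$.

A thick ray meets each proper subspace of $Y$ in a finite set. Otherwise, by the Skolem--Mahler--Lech theorem, the points indexed by an arithmetic progression would lie in a hyperplane of $Y$, and finitely many images of that hyperplane under powers of $D$ would cover the ray. Also, if the ray of $x_j$ is thick, then $x_j=T_jx_1$ for a polynomial $T_j$ in $D|_Y$. It is invertible because both rays span $Y$.

Let $h\in\mathcal S\cap H_0$. The points $hD^nx_1$ lie in $\mathcal O\cap Y$, and all but finitely many of them lie on thick rays. So for large $n$ we have $hD^nx_1=T_jD^{n'}x_1$ for some $j$ and $n'$. Comparing norms shows that $n'-n$ is bounded. Hence there are $j$ and $a$ such that $h-T_jD^a$ vanishes at infinitely many points $D^nx_1$, and therefore on $Y$. Thus the restrictions to $Y$ of the elements of $\mathcal S\cap H_0$ lie in finitely many cosets of $\langle D|_Y\rangle$ in the abelian group of invertible polynomials in $D|_Y$. The cosets which occur form a finite semigroup, and so a group.

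The set $\mathcal S\cap H_0$ generates $H_0$. To see this, let $H'$ be the group it generates, and choose $n\geq1$ so that all $n$th powers lie in a normal subgroup of $\Gamma$ contained in $H_0$. For $u,v\in\mathcal S$ we have
\[
uv^{-1}=u^n(uv^nu^{n-1})^{-1}\,uv^{n-1}\in H'\mathcal S.
\]
Hence $H'\mathcal S=\Gamma$, which gives $H'=H_0$. It follows that a finite index subgroup of $H_0$ acts on $Y$ by powers of $D$. The span of the subspaces $y(W_0)$, $y\in Y$, is therefore cyclic, and it contains $W_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{locate}]
By \eqref{recursion} we have $|\hat\mu(\xi)|\leq\max_i|\hat\mu(B_i\xi)|$. Starting from each $\lambda_n$ in the subsequence of Lemma \ref{near}, apply matrices $B_i$ so that $|\hat\mu|$ stays at least $\delta/2$, and stop when the norm is first at most one. The number of steps tends to infinity, so the distance from the final point to $W_1\cup\dots\cup W_s$ tends to zero. Reading these paths backwards and taking a diagonal subsequence, we obtain vectors $\zeta_j$ and letters $i_j$, for $j\geq0$, such that
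\[
\zeta_j=B_{i_j}\zeta_{j+1},\qquad|\hat\mu(\zeta_j)|\geq\delta/2,
\]
and $\eta=\zeta_0$ is a non-zero element of a maximal cyclic subspace $W$.

Use the lift associated with $W$, and write $\xi_{q,n}=B_{w_q}C^n\eta$. By \eqref{dual} we have $B_i\xi_{q,n}=\xi_{qi,\,n-k(q,i)}$. Sum \eqref{variance}, with $k=1$, over the points $\xi_{q,n}$ with $q\in Q$ and $0\leq n\leq n_1$. As each $q\mapsto qi$ is a permutation, the right hand side telescopes and is bounded independently of $n_1$. Hence
\begin{equation}\label{ltwo}
\sum_{q\in Q}\sum_{n\geq0}|\Delta_g(\xi_{q,n})|^2<\infty
\end{equation}
for $g=S_i$. The relations
\[
|\Delta_{gg'}(\xi)|\leq|\Delta_g(\xi)|+|\Delta_{g'}(B_g\xi)|,\qquad|\Delta_{g^{-1}}(\xi)|=|\Delta_g(B_g^{-1}\xi)|
\]
extend \eqref{ltwo} to all $g\in G$. In particular, taking $g=S_{w_q}S_1^{-k_1a}$ with the factors in the order which sends $\xi_{o,n}$ to $\xi_{q,n+a}$, we see that
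\[
|\hat\mu(\xi_{q,n+a})|-|\hat\mu(C^n\eta)|\to0\qquad(n\to\infty)
\]
for all fixed $q$ and $a$. We can write $\zeta_j=\xi_{q_j,n_j}$, where $n_j\to\infty$ with bounded increments. It follows that
\[
\liminf_{n\to\infty}|\hat\mu(C^n\eta)|\geq\delta/2.
\]
For $g\in G_W$ we have $\Delta_g(C^n\eta)=\big(e(\ip{C^n\eta}{g(0)})-1\big)\hat\mu(C^n\eta)$, so \eqref{ltwo} now shows that $\eta\in\Lambda_W$. The points $C^n\eta$ therefore lie in $Z$, and $\rho_Z(\mu)\geq\delta/2$.
\end{proof}

\subsection{Constructing the measure}

\begin{lma}\label{blocks}
Let $m$ be a shift invariant probability measure such that $P_{V_j}\Pi m$ is absolutely continuous whenever $V_j\neq\{0\}$. Then $F$ carries probability measures $\nu$ with $\rho(\nu)$ arbitrarily small.
\end{lma}

\begin{proof}
Fix $0<\epsilon<1$, and let $n$ be large. Choose $\omega$ according to $m$ and, independently, choose $\ell$ uniformly in $\{1,\dots,n\}$. Let $v=\omega|_\ell$ if $\ell\geq2$, and let $v$ be a uniformly chosen letter if $\ell=1$. Let $\nu$ be the self-affine measure satisfying $\nu=\E\,S_v\nu$. Its defining system consists of all the $S_i$ and some of their compositions, so it has the same attractor $F$ and the same set $Z$. By Proposition \ref{locate} it suffices to prove that $\rho_Z(\nu)=O(\epsilon)$. Implied constants below do not depend on $\epsilon$ or $n$.

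Fix $j$ with $V_j\neq\{0\}$, and use the lift associated with $W_j$. The product of the uniform measure on $Q$ with $m$ is invariant under $(q,\omega)\mapsto(q\omega_1,\sigma\omega)$. By the ergodic theorem on this lifted space, the limit
\[
\chi(\omega)=\lim_{l\to\infty}k(o,\omega|_l)/l\ \in\ [1/L,k_*]
\]
exists for $m$-almost every $\omega$. For $\xi\in V_j$ with $|\xi|\geq1$, let $k_0\geq0$ be the least integer with $|C^{-k_0}\xi|\leq1$, and put
\[
\psi_{\xi,n}(\omega)=\frac1n\,\#\{1\leq l\leq n:|B_{\omega|_l}\xi|\leq\epsilon\}.
\]
By \eqref{dual} there is $c_\epsilon$, independent of $\xi$, such that $|B_w\xi|\leq\epsilon$ if $k(o,w)\geq k_0+c_\epsilon$, while $|B_w\xi|>\epsilon$ if $k(o,w)\leq k_0-c_\epsilon$. Consequently
\[
\Big|\psi_{\xi,n}(\omega)-\Big(1-\frac{k_0}{n\chi(\omega)}\Big)^+\Big|\leq\frac Ln\Big(1+c_\epsilon+\max_{l\leq n}|k(o,\omega|_l)-l\chi(\omega)|\Big).
\]
The right hand side does not depend on $\xi$ and tends to zero in $L^1(m)$.

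The functions $(1-t/\chi)^+$, $t\geq0$, form a compact subset of $L^1(m)$. For each such function $\psi$, the measure $P_{V_j}\Pi(\psi m)$ is absolutely continuous. So the Riemann--Lebesgue lemma holds uniformly over this family. Treating each $j$ in turn, we find $R\geq1$, independent of $n$, such that for all large $n$,
\begin{equation}\label{weighted}
\Big|\int e(\ip{\xi}{\Pi\omega})\,\psi_{\xi,n}(\omega)\,dm(\omega)\Big|\leq2\epsilon\qquad(\xi\in Z,\ |\xi|\geq R).
\end{equation}

For such $\xi$, split the identity $\hat\nu(\xi)=\E\big[e(\ip{\xi}{S_v(0)})\hat\nu(B_v\xi)\big]$ according to the size of $B_v\xi$. Given $\omega$, at most $1+\log(R/\epsilon)/\log(1/\beta)$ values of $\ell$ satisfy $\epsilon<|B_{\omega|_\ell}\xi|<R$. So this event and the event $\ell=1$ have total probability at most $\epsilon$ when $n$ is large. If $\ell\geq2$ and $|B_v\xi|\leq\epsilon$, then the integrand is $e(\ip\xi{\Pi\omega})+O(\epsilon)$, and \eqref{weighted} bounds the total contribution of this event by $O(\epsilon)$. None of these errors is needed when $|\xi|\geq R\gamma^n$, since then $|B_v\xi|\geq R$ always. Therefore
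\[
|\hat\nu(\xi)|\leq\E\Big[|\hat\nu(B_v\xi)|\,\mathbf 1_{\{|B_v\xi|\geq R\}}\Big]+O(\epsilon)\,\mathbf 1_{\{|\xi|<R\gamma^n\}} .
\]

Since $B_v\xi\in Z$, we can iterate this with independent blocks. It follows that $|\hat\nu(\xi)|$ is at most $O(\epsilon)$ times the expected number of visits of the resulting walk to $\{R\leq|\cdot|<R\gamma^n\}$. Each block has length at least $n/2$ with probability at least $1/2$. After $J=\lceil2\log\gamma/\log(1/\beta)\rceil$ such blocks the walk has left this region for good. So the expected number of visits is at most $2J$, and $\rho_Z(\nu)=O(\epsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The image of a Rajchman measure under a surjective affine map is Rajchman, so Lemma \ref{average} shows that (a) implies (c). Clearly (c) implies (b).

Suppose finally that (b) holds for the projections $P_{V_j}$ with $V_j\neq\{0\}$. By Lemma \ref{duality} there is a probability measure $\nu$ on $F$ whose images under all of them are absolutely continuous, and hence Rajchman. (If there are no such projections, take any $\nu$.) The $V_j$ are permuted by $\Gamma$, so Lemma \ref{average} applies to each of the Pisot lifts in Proposition \ref{pisot}. This gives an invariant measure satisfying the hypothesis of Lemma \ref{blocks}, and Lemma \ref{iterate} yields (a).
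\end{proof}

\section{Proof of Theorem \ref{example}}

\subsection{There is no Rajchman measure}

The map $(x,y)\mapsto5x$ is a Pisot lift with one state and $M=5$, and $(x,y)\mapsto4y$ is a Pisot lift with one state and $M=2$. Lebesgue almost every $x\in[0,1]$ has a unique expansion in base $5$, in which the digits $1,2,3$ have total frequency $3/5$. Lebesgue almost every $y\in[0,1]$ has a unique coding by the maps $y/2$, $(y+2)/4$ and $(y+3)/4$, in which the first map has frequency $1/2$. No point $\Pi\omega=(x,y)$ has both properties. If it did, the letters $1,2,3$ would have frequency $3/5$ in $\omega$, while the letters $0,\dots,4$ would have frequency $1/2$. So condition (b) of Theorem \ref{main} fails.

\subsection{There is a distribution with Fourier decay}

The two marginals can both be made uniform if we allow negative weights. Put
\[
(p_0,\dots,p_6)=\Big(-\frac1{20},\ \frac15,\ \frac15,\ \frac15,\ -\frac1{20},\ \frac14,\ \frac14\Big),\qquad T_n=\sum_{|w|=n}p_w\,\delta_{S_w(0)}.
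\]
Each $T_n$ is a signed measure on $F$ of total mass one. Every column has total weight $1/5$, and the three rows have total weights $(b_1,b_2,b_3)=(1/2,1/4,1/4)$, equal to their heights. So both marginals of $T_n$ converge to Lebesgue measure on $[0,1]$.

Grouping the maps by rows, we obtain for $\zeta=(\xi,\eta)$
\begin{equation}\label{rows}
\hat T_{n+1}(\zeta)=\sum_{r=1}^3b_r\,\varphi_r(\zeta)\,\hat T_n(\xi/5,\,b_r\eta),
\end{equation}
where $\varphi_2(\zeta)=e(\eta/2)$, $\varphi_3(\zeta)=e(4\xi/5+3\eta/4)$ and
\[
\varphi_1(\zeta)=\sum_{c=0}^42p_c\,e(c\xi/5)=e(2\xi/5)\Big(1-\frac25\big(1-\cos(2\pi\xi/5)\big)^2\Big).
\]
The key point is that $|\varphi_1|\leq1$, in spite of the negative weights.

Choose $r_1,r_2,\dots$ independently with probabilities $b_r$, and put $\zeta_j=(5^{-j}\xi,\,b_{r_1}\cdots b_{r_j}\eta)$. Then $\hat T_n(\zeta)=\E\prod_{j=1}^n\varphi_{r_j}(\zeta_{j-1})$. The functions $\varphi_r$ are Lipschitz, bounded by one and equal to one at the origin. So $\hat T_n$ converges locally uniformly to a Lipschitz function bounded by one. This function is the Fourier transform of a distribution $T$ supported on $F$, and $\hat T(0)=1$. On each axis $\hat T$ is the Fourier transform of Lebesgue measure on $[0,1]$. Therefore, writing $|\cdot|_\infty$ for the maximum norm and taking $0<\epsilon<1<R$,
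\begin{equation}\label{axes}
|\hat T(\zeta)|=O(\epsilon+1/R)\qquad\text{if }|\zeta|_\infty\geq R\text{ and }\min\{|\xi|,|\eta|\}\leq\epsilon.
\end{equation}

Fix $\epsilon$ and $R$, let $\zeta$ be large, and let $\tau$ be the first $j$ with $|\zeta_j|_\infty<5R$. Then $|\zeta_\tau|_\infty\geq R$, and \eqref{rows} gives $|\hat T(\zeta)|\leq\E|\hat T(\zeta_\tau)|$. The estimate \eqref{axes} applies to $\zeta_\tau$ unless both of its coordinates have modulus in $[\epsilon,5R]$.

The first coordinate of $\zeta_j$ is deterministic, and its modulus lies in this range for a bounded number of values of $j$. Only the values $j\geq\log_5(|\zeta|_\infty/5R)$ can equal $\tau$. For each such $j$ we have $b_{r_1}\cdots b_{r_j}=2^{-j-X_j}$, where $X_j$ is binomial with parameters $j$ and $1/2$. So the modulus of the second coordinate lies in $[\epsilon,5R]$ with probability $O(j^{-1/2})$, where the constant depends only on $\epsilon$ and $R$. The exceptional probability therefore tends to zero as $\zeta\to\infty$, and
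\[
\limsup_{\zeta\to\infty}|\hat T(\zeta)|=O(\epsilon+1/R).
\]
Letting $\epsilon\to0$ and $R\to\infty$ shows that $F$ is a set of multiplicity. \qed

\end{document}
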